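\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{Theorem}{Theorem}
\newtheorem*{ConjectureO}{Orlov's Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Cone}{Cone}
\newcommand{\Extb}{\Ext^\bullet}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\w}{\vec w}
\newcommand{\x}{\vec x}

\title{Strong exceptional collections for invertible polynomials:\\ a uniform proof}
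\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kravets proved that the maximally graded category of singularities of an invertible polynomial in $n\le3$ variables has an explicit full strongly exceptional collection, and also one with at most $n+1$ blocks. We give a short proof of both statements. The objects are indexed by words that avoid three pairs of adjacent letters, and one lattice estimate and one induction replace the case-by-case computations. The proof of the first statement does not use the bound on~$n$, so it applies to every invertible polynomial.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

To an invertible polynomial $w\in R=\kk[x_1,\dots,x_n]$ with maximal grading group $L_w$ one attaches Orlov's graded category of singularities \cite{Orl}
\[ \cD_w=\mathbf{D}^{L_w}_{\mathrm{sg}}(R/(w)). \]
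Berglund--H\"ubsch mirror symmetry predicts that $\cD_w$ is the derived directed Fukaya category of the transposed polynomial. This led Takahashi, and later Lekili and Ueda, to conjecture that $\cD_w$ has a tilting object, such as the sum of a full strongly exceptional collection. The history is described in the introductions of \cite{FKK,HO}. Kravets \cite{Kra} constructed such collections for $n\le 3$.

\subsection{Main results}

For $n\le3$, the following statement is Theorem~1 of \cite{Kra}.

\begin{Theorem}\label{thm1}
For every invertible polynomial $w$, the category $\cD_w$ has an explicit full strongly exceptional collection.
\end{Theorem}

The collections for chains and loops are listed in Proposition~\ref{prop:main}. The general one is their tensor product.

A \emph{block} is a set of pairwise orthogonal exceptional objects. The following refinement is recorded in \cite{Kra}.

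\begin{ConjectureO}
Some full strongly exceptional collection in $\cD_w$ is a sequence of at most $n+1$ blocks.
\end{ConjectureO}

We also reprove Theorem~2 of \cite{Kra}.

\begin{Theorem}\label{thm2}
The conjecture is true when $n\le3$.
\end{Theorem}

For general $n$ we obtain only the bound $2n+1$ (Remark~\ref{rem:2n+1}).

\subsection{Method of proof}

The proof in \cite{Kra} goes through the nine types of invertible polynomials with $n\le3$. It tabulates the morphisms between six modules, compares their twists pair by pair in each grading group, and then generates the twists of the residue field separately for each type.

We treat all chains and loops together. Our objects are twisted structure sheaves of coordinate subspaces, labelled by words in the letters $0<*<1<2<\cdots$. A single Koszul complex computes all morphisms between them (Lemma~\ref{lem:hom}). An unwanted morphism gives an integer vector $c$ that has an entry $-1$ and satisfies
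\[ c_i=-1\quad\Longrightarrow\quad c_{i+1}\ne-1\ \text{ and }\ c_{i+2}=-1. \]
No such vector exists on a chain or on a loop of odd length. On a loop of even length, a few objects have to be replaced by cones. For $n\le3$ there is only one such cone.

For fullness, an induction on words shows that the subcategory generated by our objects is preserved by the Serre functor. It is therefore a direct factor of $\cD_w$, and it cannot be a proper one.

\paragraph{Earlier work.}
Futaki and Ueda \cite{FU} treated Brieskorn--Pham polynomials, and Habermann and Smith \cite{HS} the case $n=2$. Using variation of GIT quotients, Hirano and Ouchi \cite{HO} obtained strong collections for all chains. Also by variation of GIT, Favero, Kaplan and Kelly \cite{FKK} obtained full exceptional collections for all $w$, and tilting objects under a divisibility condition which for loops means that all exponents are equal. For general loops in three variables we know of no earlier proof of Theorem~\ref{thm1} other than \cite{Kra}, and in more variables we know of none.

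Several ingredients are borrowed. The use of coordinate subspaces and their unions is due to Kravets, who also proposed them for higher $n$ \cite[\S3.4]{Kra}. For chains with $n\le3$ and for the 2-loop, our collections are his up to a twist. Special cases of Lemma~\ref{lem:hom} appear in \cite{AT,HS,Kra}. The filtrations in Lemma~\ref{lem:words} follow \cite{FU,Kra}. Deducing fullness from the Serre functor and connectedness is a standard device, see \cite{BKR}. Lemma~\ref{lem:blocks} is the block reduction of \cite[\S4]{Kra}, a form of the reflections of Hughes and Waschb\"usch \cite{HW}. We prove all of these in the form we need, and use no result of \cite{Kra}.

\section{Morphisms in the categories of singularities}

In \S\ref{sec:prelim} we state the standard facts on which the proof rests. In \S\ref{sec:split} we reduce to chains and loops, and in \S\ref{sec:subspaces} we compute the morphisms. The terminology of exceptional collections is recalled in the appendix.

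\subsection{Preliminaries}\label{sec:prelim}

The field $\kk$ is algebraically closed of characteristic zero. By the classification of \cite{KS}, an invertible polynomial is a sum of polynomials in disjoint sets of variables, each of the form
\begin{equation}\label{eq:atom}
 x_0x_1^{p_1}+x_1x_2^{p_2}+\dots+x_{n-1}x_n^{p_n}.
\end{equation}
Here either $x_0=1$ (a \emph{chain}), or $x_0=x_n$ and $n\ge2$ (a \emph{loop}). As in \cite{Kra}, all exponents satisfy $p_i\ge2$.

The group $L=L_w$ is generated by the degrees $\x_i$ of the variables, subject to the relations that all monomials of $w$ have the same degree $\w$. The element $\w$ has infinite order. The category $\cD=\cD_w$ is the quotient of the bounded derived category of finitely generated $L$-graded $R/(w)$-modules by the perfect complexes. For $v\in\ZZ^n$ put
\[ X\{v\}=X\Bigl(-\sum v_i\x_i\Bigr)\Bigl[\sum v_i\Bigr], \]
and let $\one=(1,\dots,1)$. We use three general facts.

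\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} The category $\cD$ is $\Ext$-finite and is equivalent to the homotopy category of graded matrix factorizations of $w$. In particular $[2]\simeq(\w)$. See \cite{Orl}, \cite[\S2.2]{AT} and \cite[\S2.1]{HS}.
\item\label{F2} The morphisms from a matrix factorization $X$ to the twists and shifts of an $R/(w)$-module $N$ are computed by the complex $\Hom_R(X,N)$, naturally in $N$. If $w=\sum f_iw_i$ for a homogeneous regular sequence $f_1,\dots,f_r$, then $R/(f_1,\dots,f_r)$ corresponds to the Koszul factorization, the tensor product of the rank one factorizations $(f_i,w_i)$. See \cite{Buc}, \cite[\S2.3]{Dyc} and \cite[\S2.3]{HS}.
\item\label{F3} The functor $S=\{\one\}$ is a Serre functor: $\Hom(X,Y)\simeq\Hom(Y,SX)^*$. This is Auslander--Reiten duality, see \cite[\S2.2]{AT} and \cite[\S3]{HI}.
\end{enumerate}

The next two lemmas are well known.

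\begin{lemma}\label{lem:full}
An exceptional collection in $\cD$ that generates $\kk(l)$ for all $l\in L$ is full.
\end{lemma}
\begin{proof}
Let $X$ be a matrix factorization with $\Extb(X,\kk(l))=0$ for all $l$. After splitting off contractible summands, we may assume that its matrices have entries in $(x_1,\dots,x_n)$. Then $\Hom_R(X,\kk)$ has zero differential, so $X=0$ by \ref{F2}.
\end{proof}

\subsection{Split sums}\label{sec:split}

\begin{lemma}\label{lem:split}
Let $w=w'+w''$, where the summands have no common variables. If $(E'_i)$ and $(E''_j)$ are full strongly exceptional collections of matrix factorizations of $w'$ and $w''$, then $(E'_i\otimes_\kk E''_j)$ is one for $w$. If the two collections have $r'+1$ and $r''+1$ blocks, the product can be arranged in $r'+r''+1$ blocks.
\end{lemma}
\begin{proof}
The complex of all $R$-linear maps between two factorizations is graded by $G=(L\oplus\ZZ)/\langle(\w,-2)\rangle$, and $\Ext^m$ is its cohomology in degree $(0,m)$. For products of factorizations, it is the tensor product of the corresponding complexes for $w'$ and $w''$. Since
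\[ G/\ZZ=L/\langle\w\rangle=L_{w'}/\langle\w'\rangle\oplus L_{w''}/\langle\w''\rangle, \]
a product of homogeneous elements has degree in $\ZZ$ exactly when both factors do. Hence
\[ \Extb(X'\otimes X'',Y'\otimes Y'')=\Extb(X',Y')\otimes\Extb(X'',Y''). \]
So the products form a strongly exceptional collection, and those with a given sum of block numbers form a block. The tensor product is exact in each argument, so they generate every $\kk(l')\otimes\kk(l'')=\kk(l'+l'')$. Now apply Lemma~\ref{lem:full}.
\end{proof}

It therefore suffices to prove both theorems for the polynomial \eqref{eq:atom}, which we call $w$ from now on. For a loop, indices are read modulo $n$.

\subsection{Coordinate subspaces}\label{sec:subspaces}

Let $m_i=e_{i-1}+p_ie_i\in\ZZ^n$ be the exponent vector of the $i$-th monomial of $w$, where $e_0=0$ for a chain. These vectors span the kernel $\Lambda$ of the map $\ZZ^n\to L/\langle\w\rangle$.

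Call $J\subseteq\{1,\dots,n\}$ \emph{sparse} if it contains no two consecutive indices and, for a chain, does not contain $1$. Then $w$ annihilates
\[ M_J=R/(x_i: i\notin J)=\kk[x_j:j\in J]. \]
For sparse $I$ and $J$, let $U(I,J)$ be the set of $u\in\ZZ^n$ such that
\begin{equation}\label{eq:U}
\begin{cases}
0\le u_i\le p_i-1 & \text{if } i\in I\cap J,\\
u_i=0 & \text{if } i\in I\setminus J\ \text{ or }\ i+1\in I\cap J,\\
u_i=-1 & \text{if } i\in J\setminus I,\\
u_i\in\{0,-1\} & \text{otherwise.}
\end{cases}
\end{equation}

\begin{lemma}\label{lem:hom}
The space $\Extb(M_I\{v\},M_J\{v'\})$ has a homogeneous basis indexed by the vectors $u\in U(I,J)$ with $v'-v+u\in\Lambda$. If $v'-v+u=0$ and all $u_i\le0$, the element $u$ has degree zero. For $J'\subseteq J$, the projection $M_J\to M_{J'}$ sends the element $u$ to the element $u$ whenever $u$ also lies in $U(I,J')$.
\end{lemma}
\begin{proof}
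Write $w=\sum_{i\notin I}x_iw_i$, where $w_i=x_{i-1}x_i^{p_i-1}+x_{i+1}^{p_{i+1}}$ if $i+1\in I$, and $w_i=x_{i-1}x_i^{p_i-1}$ otherwise. By \ref{F2}, we need the cohomology of $M_J\otimes\bigwedge(\theta_i:i\notin I)$ with the differential $\sum_{i\notin I}(x_i\theta_i+w_i\,\partial/\partial\theta_i)$. Each $x_{i-1}x_i^{p_i-1}$ annihilates $M_J$, so the differential equals
\[ \sum_{i\in J\setminus I}x_i\theta_i+\sum_{i\in I\cap J}x_i^{p_i}\frac{\partial}{\partial\theta_{i-1}}. \]
No variable occurs in two summands. Thus the complex is the tensor product of the complexes
\[ \kk[x_i]\xrightarrow{x_i}\kk[x_i]\theta_i\quad(i\in J\setminus I),\qquad
 \kk[x_i]\theta_{i-1}\xrightarrow{x_i^{p_i}}\kk[x_i]\quad(i\in I\cap J) \]
and the exterior algebra on the remaining $\theta_i$. A basis of its cohomology is given by the monomials
\[ \prod_{u_i>0}x_i^{u_i}\prod_{u_i=-1}\theta_i,\qquad u\in U(I,J). \]
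Such a monomial is a morphism $M_I\to M_J(\sum u_i\x_i)[z]$, where $z$ is the number of its factors $\theta_i$. When all $u_i\le0$, the target is $M_J\{-u\}$. The claims follow, since $(\w)\simeq[2]$ and $\w$ has infinite order.
\end{proof}

\section{Exceptional collections for invertible polynomials}

We begin with an estimate in $\Lambda$ and the description of the collections. We then verify exceptionality (\S\ref{sec:verify}), prove invariance under $S$ (\S\ref{sec:generate}), make the correction for even loops (\S\ref{sec:even}), and deduce Theorem~\ref{thm1}.

\subsection{The maximal grading group}

The vector $d=\sum c_im_i\in\Lambda$ has coordinates
\[ d_i=p_ic_i+c_{i+1}, \]
where for a chain we put $c_i=0$ for $i>n$.

\begin{lemma}\label{lem:lattice}
Suppose that $-p_i\le d_i\le p_i-1$ for all $i$. If $c_i\ne0$, then $(c_i,c_{i+1},d_i)$ is one of
\[ (1,\,-1,\,p_i-1),\qquad(-1,\,1,\,1-p_i),\qquad(-1,\,0,\,-p_i). \]
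\end{lemma}
\begin{proof}
If $c_i\ge2$, then $c_{i+1}\le-1-p_i(c_i-1)<-c_i$. If $c_i\le-2$, then $c_{i+1}\ge p_i(-c_i-1)\ge-c_i$. So $|c_i|\ge2$ implies $|c_{i+2}|>|c_i|$, which is impossible for an entry of largest absolute value. Hence all $|c_i|\le1$, and the bounds on $d_i$ leave the three listed cases.
\end{proof}

\subsection{The objects}

Consider the ordered alphabet $0<*<1<2<\cdots$.

\begin{definition}
A \emph{word} is a sequence of letters $a=(a_1,\dots,a_n)$ with $a_i\le p_i$ in which no pair $(a_i,a_{i+1})$ has the form
\[ (*,*)\qquad\text{or}\qquad(0,t)\ \text{ with } t\ge1. \]
A word is \emph{reduced} if, for all $i$,
\[ a_i\ne p_i\qquad\text{and}\qquad(a_i,a_{i+1})\ne(p_i-1,0). \]
For a loop these conditions are read cyclically. For a chain we append $a_0=*$ and $a_{n+1}=1$, so that a word has $a_1\ne*$ and $a_n\ne0$.
\end{definition}

Let $J_a=\{1\le i\le n:a_i=*\}$, which is a sparse set. Let $\bar a\in\ZZ^n$ be obtained from $a$ by replacing each $*$ with $1$. Define
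\[ E_a=M_{J_a}\{\bar a\}. \]

For a loop of even length we need more notation. A \emph{parity class} is the set of all even indices or the set of all odd indices. Let $\Sigma$ be the family of sets contained in a parity class. For $J\in\Sigma$ put
\[ \widetilde M_J=\bigoplus_{P\supseteq J}M_P,\qquad X_J=\Cone(\widetilde M_J\to M_J), \]
where $P$ runs over parity classes and the map is the sum of the projections. There are two summands if $J=\varnothing$, and one otherwise. A word is \emph{special} if it vanishes on a parity class. Thus the special words are the words $a$ in the letters $0,*$ with $J_a\in\Sigma$. For chains and odd loops, no word is called special.

\begin{prop}\label{prop:main}
The following is a full strongly exceptional collection in $\cD$.
\begin{enumerate}[label=(\alph*)]
\item \textbf{Chains and odd loops:} the objects $E_a$ for all reduced words $a$, in lexicographic order.
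\item \textbf{Even loops:} the objects $X_J$ for all $J\in\Sigma$ other than the parity classes, in order of decreasing $|J|$, followed by the objects $E_a$ for all non-special reduced words $a$, in lexicographic order.
\end{enumerate}
\end{prop}

\begin{example}\label{ex:loops}
Let $t_i$ range over $1,\dots,p_i-1$. For the 3-loop, the reduced words are
\[ (t_1,t_2,t_3),\qquad(t_1,t_2,*),\qquad(t_1-1,0,*),\qquad(0,0,0) \]
and the cyclic analogues of the middle two families, $p_1p_2p_3$ words in total. For the 2-loop, the collection consists of $X_\varnothing=R/(x_1x_2)[1]$ and the objects given by $(t_1,t_2)$, $(t_1,*)$ and $(*,t_2)$.
\end{example}

\subsection{Verifying exceptionality}\label{sec:verify}

\begin{lemma}\label{lem:strong}
Let $a$ and $b$ be reduced words, with $b$ not special. If $u=\bar a-\bar b$ lies in $U(J_a,J_b)$, then $\Extb(E_a,E_b)$ is spanned by the element $u$, which has degree zero. Otherwise this space vanishes. In the first case, for each $i$,
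\begin{equation}\label{eq:steps}
 a_i=b_i\quad\text{or}\quad(a_i,b_i)\text{ is one of }\ (0,*),\ (*,1),\ (t,t+1)\text{ with }t\in\ZZ_{\ge0}.
\end{equation}
\end{lemma}
\begin{proof}
Take a basis element $u\in U(J_a,J_b)$ from Lemma~\ref{lem:hom}, and write $d=\bar b-\bar a+u=\sum c_im_i$. By \eqref{eq:U}, the possible values of $d_i$ are as follows.
\[
\begin{array}{c|cc}
 & b_i\ne* & b_i=*\\ \hline
a_i\ne* & \ b_i-a_i\ \text{ or }\ b_i-a_i-1\ & -a_i\\
a_i=* & b_i-1 & 0,\dots,p_i-1
\end{array}
\]
So Lemma~\ref{lem:lattice} applies. Also, by \eqref{eq:U},
\begin{equation}\label{eq:theta}
 u_i=-1\quad\Longrightarrow\quad a_i\ne*\ \text{ and }\ (a_{i+1},b_{i+1})\ne(*,*).
\end{equation}
We claim that $c_i=-1$ implies $b_i=0$ and $c_{i+2}=-1$.

Suppose first that $c_{i+1}=0$. Then $d_i=-p_i$, which forces $b_i=0$, $u_i=-1$ and $a_i=p_i-1$. For a chain this gives $i<n$. The forbidden pairs give $a_{i+1}\ne0$ and $b_{i+1}\in\{0,*\}$. By \eqref{eq:theta} and the table, $d_{i+1}<0$. As $d_{i+1}=c_{i+2}$, we get $c_{i+2}=-1$.

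Suppose now that $c_{i+1}=1$. Then $c_{i+2}=-1$ and $d_{i+1}=p_{i+1}-1$, so $(a_{i+1},b_{i+1})$ is $(*,*)$ or $(0,p_{i+1}-1)$. If $b_i\ne0$, then $d_i=1-p_i$ forces $u_i=-1$ and $\bar a_i=p_i-1$. By \eqref{eq:theta} we get $(a_i,a_{i+1})=(p_i-1,0)$, although $a$ is reduced. This proves the claim.

If $c\ne0$, then some $c_i$ equals $-1$ by Lemma~\ref{lem:lattice}. Hence $c_{i+2j}=-1$ and $b_{i+2j}=0$ for all $j\ge0$. On a chain this fails once $i+2j>n$. On an odd loop it gives two consecutive entries $-1$, contrary to Lemma~\ref{lem:lattice}. On an even loop it makes $b$ special.

Therefore $c=0$ and $u=\bar a-\bar b$. This vector vanishes on $J_a\cap J_b$, so all $u_i\le0$ and the degree is zero. Finally, \eqref{eq:steps} is what the table gives for $d_i=0$.
\end{proof}

In particular, the collection of Proposition~\ref{prop:main}(a) is strongly exceptional.

\subsection{Generating the other words}\label{sec:generate}

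Let $\cA\subseteq\cD$ be the triangulated subcategory generated by the $E_a$ for all reduced words, special or not.

It helps to enlarge the alphabet. For an integer $t\ge0$, let the symbol $t^+$ in position $i$ stand for the module $x_i^t\kk[x_i]$, and the symbol $t$ for its quotient by $x_i^{t+1}\kk[x_i]$. A sequence $s$ of $n$ symbols gives a graded $R$-module $N_s$, the tensor product over $\kk$. It is an $R/(w)$-module if the positions marked with $+$ form a sparse set. If we read $*$ as $1^+$, then $E_a$ is a shift of $N_a$. Such $R/(w)$-modules obey two rules.

\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} Fix the symbols in all positions but one. By the exact sequence with terms $(t+1)^+$, $t^+$ and $t$, any two of these generate the third. Thus $0^+$ is generated by $0$ and $*$, while $t^+$ for $t\ge1$ is generated by $*,1,\dots,t-1$.
\item\label{R2} Subtracting $m_i$ from $s$ changes $N_s$ only by the shift $(\w)\simeq[2]$.
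\end{enumerate}

Note also that if $w$ acts injectively on a finitely generated graded $R$-module $K$, then $K/wK=0$ in $\cD$. Indeed, a finite free resolution of $K$ reduces modulo $w$ to a finite free resolution of $K/wK$.

\begin{lemma}\label{lem:words}
For every word $a$, we have $E_a\in\cA$.
\end{lemma}
\begin{proof}
We use induction for the letterwise order. Suppose that $a$ is not reduced, and choose $i$ with $a_i=p_i$ or $(a_i,a_{i+1})=(p_i-1,0)$. The letter $\alpha=a_{i-1}$ is not $0$, since $a_i\ge1$. Let $N_{\sigma,\tau}$ be the module obtained from $N_a$ by putting the symbols $\sigma,\tau$ in positions $i-1,i$. (For a chain and $i=1$, ignore $\sigma$.) In the sequences of letters to which we reduce below, a new $*$ is never next to a $*$, and a new $0$ is always followed by $0$ or $*$. So they are words smaller than $a$, and their objects lie in $\cA$.

\smallskip\noindent\emph{Case 1: $a_{i+1}=*$.} Then $a_i=p_i$. By \ref{R2}, $N_a$ is a shift of $N_{\alpha-1,0}$ if $\alpha\ge1$, and of $N_{0^+,0}$ if $\alpha=*$. The last module is generated by $N_{0,0}$ and $N_{*,0}$.

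\smallskip\noindent\emph{Case 2: $a_{i+1}\ne*$.} Put $\gamma=a_i-p_i+1\in\{0,1\}$, so that $\gamma=0$ only if $a_{i+1}=0$. On the $R$-module $K=N_{\alpha,\gamma^+}$, the polynomial $w$ acts as $x_{i-1}x_i^{p_i}$. Hence $Q=K/x_i^{p_i}K$ is an $R/(w)$-module. It is filtered by the modules $N_{\alpha,t}$ for the integers $t=\gamma,\dots,a_i$. The last of these is $N_a$, and the others lie in $\cA$. So it suffices to show that $Q\in\cA$.
\begin{itemize}
\item For a chain and $i=1$, we have $Q=K/wK=0$ in $\cD$.
\item Otherwise, if $\alpha=*$, then $w$ acts injectively on $K'=N_{0^+,\gamma^+}$. The exact sequence $0\to Q\to K'/wK'\to N_{0,\gamma^+}\to0$ shows that $Q$ is a shift of $N_{0,\gamma^+}$.
\item If $\alpha\ge1$, then $K$ is an $R/(w)$-module. By \ref{R2}, its submodule $x_i^{p_i}K$ is a shift of $N_{\alpha-1,\gamma^+}$. So $Q$ is generated by $N_{\alpha,\gamma^+}$ and $N_{\alpha-1,\gamma^+}$.
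\end{itemize}
Each module $N_{\sigma,\gamma^+}$ obtained here has an integer $\sigma\le\alpha$. It equals $N_{\sigma,*}$ if $\gamma=1$, and is generated by $N_{\sigma,*}$ and $N_{\sigma,0}$ if $\gamma=0$. Thus it lies in $\cA$.
\end{proof}

\begin{corollary}\label{cor:serre}
We have $S\cA\subseteq\cA$.
\end{corollary}
\begin{proof}
Let $a$ be reduced. Up to shift, $SE_a$ is obtained by adding $1$ to each number in $a$ and replacing each $*$ by $2^+$. By \ref{R1}, it is generated by the sequences in which each $2^+$ is replaced by $*$ or $1$. These contain no $0$, so they are words.
\end{proof}

\subsection{Loops of even length}\label{sec:even}

\begin{lemma}\label{lem:even}
The collection of Proposition~\ref{prop:main}(b) is strongly exceptional and generates $\cA$.
\end{lemma}
\begin{proof}
Throughout, $I,J\in\Sigma$, the set $P$ is a parity class, and $a$ is a non-special reduced word.

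\smallskip\noindent\emph{Step 1 (generation).} By \ref{R2}, $M_P$ is a shift of the module with symbols $p_i^+$ on $P$ and $1$ elsewhere. By \ref{R1}, it is generated by reduced words without zeros, which are not special. Hence the collection generates the same subcategory as the $M_J$ and the $E_a$ together. By \ref{R1} again, the $M_J$ generate the same subcategory as the special words.

\smallskip\noindent\emph{Step 2 (morphisms from $E_a$ to $X_J$).} Let $u$ be a basis element of $\Extb(E_a,M_J)$, and write $d=u-\bar a=\sum c_im_i$. Then $-p_i\le d_i\le p_i-2$, so all $c_i$ lie in $\{0,-1\}$ by Lemma~\ref{lem:lattice}. If $c=0$, then $\bar a=u$ vanishes outside $J$, and $a$ would be special. So some $c_i$ equals $-1$.

Then $c_{i+1}=0$ and $d_i=-p_i$, whence $u_i=-1$ and $a_i=p_i-1$. It follows that $u_{i+1}\le0$ by \eqref{eq:U}, and $\bar a_{i+1}\ge1$ because $a$ is reduced. Since $c_{i+2}=d_{i+1}=u_{i+1}-\bar a_{i+1}$, we get $c_{i+2}=-1$ and $u_{i+1}=0$. Going around the loop, we find $u=-e_P$, where $e_P$ is the indicator vector of a parity class.

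By \eqref{eq:U}, $-e_P\in U(J_a,J)$ exactly when $J\subseteq P$ and $P\cap J_a=\varnothing$. So the basis of $\Extb(E_a,M_J)$ is indexed by the classes $P\supseteq J$ with $P\cap J_a=\varnothing$ and $\bar a+e_P\in\Lambda$. The last two conditions do not involve $J$. By the last part of Lemma~\ref{lem:hom}, the map $\widetilde M_J\to M_J$ induces an isomorphism on $\Extb(E_a,-)$. Thus $\Extb(E_a,X_J)=0$.

\smallskip\noindent\emph{Step 3 (morphisms from $X_J$ to $E_a$).} The object $SM_J$ is given by the non-special reduced word with $*$ on $J$ and $1$ elsewhere. By Lemma~\ref{lem:strong}, $\Extb(E_a,SM_J)$ is nonzero exactly when
\begin{equation}\label{eq:support}
 \text{all }a_i\le1,\ \text{ and each $j\in J$ has }\ a_j=0\ \text{ or }\ (a_{j-1},a_j)=(1,*).
\end{equation}
It is then spanned by the element $\bar a-\one$ of degree zero. If \eqref{eq:support} holds for $P$, it holds for each $J\subseteq P$. It cannot hold for both parity classes: then $a$ would contain no $1$, hence no $*$, and would be special. Therefore
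\[ \Extb(E_a,S\widetilde M_J)\to\Extb(E_a,SM_J) \]
is injective, and $\Extb(E_a,SX_J)$ is its cokernel. By \ref{F3}, $\Extb(X_J,E_a)$ lies in degree zero and vanishes unless \eqref{eq:support} holds.

\smallskip\noindent\emph{Step 4 (morphisms between the $X_J$).} Apply Lemma~\ref{lem:strong} to $SM_I$ and $SM_J$. It shows that $\Extb(M_I,M_J)$ is $\kk$ in degree zero if $J\subseteq I$, and vanishes otherwise. If $I$ is not a parity class, this gives $\Extb(M_I,\widetilde M_J)=0$. Also $\Extb(\widetilde M_I,X_J)=0$ by Steps 1 and~2. Hence
\[ \Extb(X_I,X_J)=\Extb(M_I,X_J)=\Extb(M_I,M_J).\qedhere \]
\end{proof}

\subsection{Proof of Proposition~\ref{prop:main} and Theorem~\ref{thm1}}

\begin{proof}
By Lemmas~\ref{lem:strong} and~\ref{lem:even}, the collection is strongly exceptional and generates $\cA$. Let $\cB={}^\perp\cA$. Every object $Y$ lies in a triangle $B\to Y\to A\to B[1]$ with $A\in\cA$ and $B\in\cB$. By \ref{F3} and Corollary~\ref{cor:serre}, there are no nonzero morphisms from $\cA$ to $\cB$ either, so $Y\simeq A\oplus B$.

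Each $\kk(l)$ is a twist and shift of the exceptional object $E_{\one}$. It is therefore indecomposable, and lies in $\cA$ or in $\cB$. By Lemma~\ref{lem:hom} there is a nonzero morphism $\theta_i\colon\kk(l)\to\kk(l-\x_i)[1]$, so these two objects lie in the same subcategory. The $\x_i$ generate $L$, and $E_{\one}\in\cA$. Hence $\cA$ contains every $\kk(l)$, and the collection is full by Lemma~\ref{lem:full}. This proves the proposition, and Theorem~\ref{thm1} follows by Lemma~\ref{lem:split}.
\end{proof}

\section{Block decompositions}

We say that a strongly exceptional collection has \emph{width at most $r$} if its objects can be given integer \emph{levels} such that every nonzero morphism between distinct objects raises the level by at least $1$ and at most $r$. Each level is then a block. We show that the width bounds the number of blocks needed, and then find collections of width at most $n$.

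\subsection{Reducing the number of blocks}

\begin{lemma}\label{lem:blocks}
If $\cD$ has a full strongly exceptional collection of width at most $r$, then it has one with at most $r+1$ blocks.
\end{lemma}
\begin{proof}
Suppose that the levels lie in $[0,h]$ with $h>r$. Let $C$ range over the objects of level $h$, and $E,F$ over the others. Define $E'$ by the triangle
\[ E'\to E\to\bigoplus_C\Hom(E,C)^*\otimes C\to E'[1], \]
whose middle map is the canonical one. The objects $C$ are exceptional and pairwise orthogonal, so $\Extb(E',C)=0$. Together with $\Extb(C,E)=0$, this gives
\[ \Extb(C[-1],E')=\Hom(E,C)^*,\qquad\Extb(E',F')=\Extb(E',F)=\Extb(E,F). \]
All these spaces lie in degree zero. Give $E'$ the level of $E$, and give $C[-1]$ the level $h-r-1$. If $\Hom(E,C)\ne0$, the level of $E$ lies in $[h-r,h-1]$. So the objects $E'$ and $C[-1]$, ordered by level, form a full strongly exceptional collection of width at most $r$ with levels in $[0,h-1]$. Repeat until $h=r$.
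\end{proof}

\subsection{The proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
By Lemmas~\ref{lem:split} and~\ref{lem:blocks}, it suffices to find a full strongly exceptional collection of width at most $n$ for each chain and loop with $n\le3$.

Let the level of $E_a$ be the sum of the letters of $a$, with $*$ counted as $0$. By \eqref{eq:steps}, a nonzero morphism $E_a\to E_b$ between distinct members of our collection raises the level by at most $n$. It raises the level by at least $1$ unless $b$ is obtained from $a$ by changing some zeros to stars. For $n\le3$ a word has at most one star, so in that situation $a$ contains a zero and no star. Since a zero is followed by $0$ or $*$, this means that $w$ is a loop and $a=(0,\dots,0)$. This settles the chains.

For the 2-loop, the word $(0,0)$ is special and does not occur. Give $X_\varnothing$ level $0$. By \eqref{eq:support}, it maps only to the objects of the words $(1,*)$, $(*,1)$ and $(1,1)$, which have levels $1$, $1$ and $2$.

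For the 3-loop, remove the first object $E_{(0,0,0)}=\kk$ and append the exceptional object $F=\kk\{p\}$, where $p=(p_1,p_2,p_3)$. Since $p+\one=m_1+m_2+m_3$, the object $SF$ is a shift of $\kk$. By \ref{F3}, $\Extb(F,E_a)$ is nonzero exactly for $a=(0,0,0)$. So the new collection is exceptional. It is also full: the right orthogonal of the remaining $E_a$ consists of the sums of shifts of $\kk$, and $\Extb(F,\kk)\ne0$.

It remains to compute $\Extb(E_a,F)$. For a basis element $u$, the vector $\bar a-u-p=\sum c_im_i$ has its $i$-th coordinate in $[-p_i,0]$. If $c_i\ne0$, Lemma~\ref{lem:lattice} gives $c_i=-1$, $c_{i+1}=0$ and $a_i=0$. Then $a_{i+1}\in\{0,*\}$, so
\[ c_{i+2}=\bar a_{i+1}-u_{i+1}-p_{i+1}\le1-p_{i+1}<0. \]
Repeating the argument gives $c_{i+1}=c_{i+4}<0$, a contradiction. Hence $c=0$, which forces $u=-\one$ and $a=p-\one$. This single morphism has degree zero by Lemma~\ref{lem:hom}. Giving $F$ the level $p_1+p_2+p_3$, we obtain a strong collection of width at most~$3$.
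\end{proof}

\begin{remark}\label{rem:2n+1}
For any $n$, give the letters $0,*,1,2,\dots$ the weights $0,1,2,3,\dots$. Let the level of $E_a$ be the total weight of $a$, and let the level of $X_J$ be $-|J|$. By \eqref{eq:steps} and Steps 3 and~4 in the proof of Lemma~\ref{lem:even}, the collection of Proposition~\ref{prop:main} has width at most $2n$. So for every invertible polynomial, $\cD_w$ has a full strongly exceptional collection with at most $2n+1$ blocks. We do not prove Orlov's bound $n+1$ for $n\ge4$.
\end{remark}

\appendix
\section{Exceptional collections}

We write $\Extb(X,Y)=\bigoplus_m\Hom(X,Y[m])$. A $\kk$-linear triangulated category is \emph{$\Ext$-finite} if all these spaces are finite-dimensional. Two objects are \emph{orthogonal} if $\Extb$ between them vanishes in both directions.

A sequence $(E_1,\dots,E_N)$ is an \emph{exceptional collection} if $\Extb(E_i,E_i)=\kk$ and $\Extb(E_i,E_j)=0$ for $i>j$. It is \emph{strong} if every $\Extb(E_i,E_j)$ lies in degree zero. It \emph{generates} the smallest strictly full triangulated subcategory $\cA$ containing it, and it is \emph{full} if $\cA$ is the whole category.

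Put ${}^\perp\cA=\{B:\Extb(B,\cA)=0\}$ and $\cA^\perp=\{B:\Extb(\cA,B)=0\}$. In an $\Ext$-finite category, the subcategory $\cA$ generated by an exceptional collection is admissible \cite[Theorem~3.2]{Bon}. That is, every object $Y$ lies in triangles
\[ B\to Y\to A\to B[1],\qquad A'\to Y\to B'\to A'[1] \]
with $A,A'\in\cA$, $B\in{}^\perp\cA$ and $B'\in\cA^\perp$. In particular, the collection is full as soon as one of the two orthogonals is zero.

\begin{thebibliography}{BKR}

\bibitem[AT]{AT} D.~Aramaki and A.~Takahashi, \emph{Maximally-graded matrix factorizations for an invertible polynomial of chain type}, Adv. Math. 373 (2020); arXiv:1903.02732.

\bibitem[Bon]{Bon} A.~Bondal, \emph{Representations of associative algebras and coherent sheaves}, Math. USSR-Izv. 34 (1990), 23--42.

\bibitem[BKR]{BKR} T.~Bridgeland, A.~King and M.~Reid, \emph{The McKay correspondence as an equivalence of derived categories}, J. Amer. Math. Soc. 14 (2001), 535--554.

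\bibitem[Buc]{Buc} R.-O.~Buchweitz, \emph{Maximal Cohen--Macaulay modules and Tate cohomology}, Math. Surveys Monogr. 262, Amer. Math. Soc., 2021.

\bibitem[Dyc]{Dyc} T.~Dyckerhoff, \emph{Compact generators in categories of matrix factorizations}, Duke Math. J. 159 (2011), 223--274; arXiv:0904.4713.

\bibitem[FKK]{FKK} D.~Favero, D.~Kaplan and T.~L.~Kelly, \emph{Exceptional collections for mirrors of invertible polynomials}, Math. Z. 304 (2023); arXiv:2001.06500.

\bibitem[FU]{FU} M.~Futaki and K.~Ueda, \emph{Homological mirror symmetry for Brieskorn--Pham singularities}, Selecta Math. 17 (2011), 435--452; arXiv:0912.0316.

\bibitem[HS]{HS} M.~Habermann and J.~Smith, \emph{Homological Berglund--H\"ubsch mirror symmetry for curve singularities}, J. Symplectic Geom. 18 (2020); arXiv:1903.01351.

\bibitem[HI]{HI} N.~Hanihara and O.~Iyama, \emph{Enhanced Auslander--Reiten duality and Morita theorem for singularity categories}, arXiv:2209.14090.

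\bibitem[HO]{HO} Y.~Hirano and G.~Ouchi, \emph{Derived factorization categories of non-Thom--Sebastiani-type sums of potentials}, Proc. London Math. Soc. 126 (2023); arXiv:1809.09940.

\bibitem[HW]{HW} D.~Hughes and J.~Waschb\"usch, \emph{Trivial extensions of tilted algebras}, Proc. London Math. Soc. 46 (1983), 347--364.

\bibitem[Kra]{Kra} O.~Kravets, \emph{Categories of singularities of invertible polynomials}, arXiv:1911.09859.

\bibitem[KS]{KS} M.~Kreuzer and H.~Skarke, \emph{On the classification of quasihomogeneous functions}, Comm. Math. Phys. 150 (1992), 137--147.

\bibitem[Orl]{Orl} D.~Orlov, \emph{Derived categories of coherent sheaves and triangulated categories of singularities}, in Algebra, Arithmetic, and Geometry, Vol.~II, Progr. Math. 270, Birkh\"auser, 2009, 503--531; arXiv:math/0503632.

\end{thebibliography}

\end{document}
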